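\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\wm}{\widehat m}
\newcommand{\re}{\operatorname{Re}}

\title[Minimal Blaschke products and widths]{Uniqueness of minimal Blaschke products and exact widths of Hardy classes: the sharp range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study optimal sampling of functions in the Hardy space $H^p$, with the error measured in $L^q(\mu)$ for a measure $\mu$ on a compact subset $E$ of the unit disc. Let $\Delta$ be the pseudo-hyperbolic diameter of $E$ and $\kappa=1-\sqrt{1-\Delta^2}$. We prove that the optimal nodes and the extremal function are unique, in every degree and for every $\mu$ on $E$, if and only if $\kappa\le\min\{p/q,p'/q'\}$. For $p<q$, we prove that the formula of Fisher, Micchelli and Stessin for the Gelfand widths holds for every $\mu$ on $E$ if and only if $\kappa\le p/q$. Both results come from a sharp hypercontractive inequality between a measure and its balayage on the circle.
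\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We consider the problem of choosing $n$ points of the unit disc $\D$ at which to sample a function of the Hardy space $H^p$, so as to determine it as accurately as possible on a compact set $E\subset\D$. The error is measured in $L^q(\mu)$, where $\mu$ is a finite positive measure on $E$. Unless stated otherwise,
\[
1\le p\le\infty\,,\qquad 1<q<\infty\,,\qquad \#E\ge2\,,\qquad \#\operatorname{supp}\mu>n\ge0\,.
\]
Conjugate exponents are denoted by $p',q'$. The norm $\|\cdot\|_p$ of $H^p$ is taken with respect to normalised arc length $\sigma$ on the unit circle $\T$.

The functions vanishing at $n$ given nodes, counted with multiplicity, are the multiples of a Blaschke product. Writing $\mB_n$ for the set of Blaschke products of degree at most $n$, one arrives at the min-max problem
\begin{equation}\label{eq:minmax}
e_n:=\inf_{B\in\mB_n}e(B)\,,\qquad e(B):=\sup_{\|g\|_p\le1}\|Bg\|_{L^q(\mu)}\,.
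\end{equation}
We call $B$ \emph{minimal} if $e(B)=e_n$. If moreover $g$ attains the supremum, we call $Bg$ an \emph{extremal function}. Uniqueness is always understood up to unimodular constants. For $p=\infty$, the problem is simply to minimise $\int|B|^q\,d\mu$.

Sampling competes with all other ways of taking $n$ linear measurements. The best error that these achieve is the Gelfand width
\[
d^n:=\inf_{L_1,\dots,L_n\in(H^p)^*}\sup\left\{\|f\|_{L^q(\mu)}:\ \|f\|_p\le1,\ L_1f=\dots=L_nf=0\right\}.
\]
We also use the Kolmogorov and linear widths
\[
d_n:=\inf_{Y}\sup_{\|f\|_p\le1}\inf_{y\in Y}\|f-y\|_{L^q(\mu)}\,,\qquad
\delta_n:=\inf_{K}\sup_{\|f\|_p\le1}\|f-Kf\|_{L^q(\mu)}\,,
\]
where $Y\subset L^q(\mu)$ has dimension at most $n$, and $K:H^p\to L^q(\mu)$ is a bounded operator of rank at most $n$. Clearly $d^n\le e_n$ and $\max\{d^n,d_n\}\le\delta_n$.

Two questions arise. When are the optimal nodes and the extremal function unique? And when is sampling the best linear information, that is, $d^n=e_n$? Neither is settled by convexity: $\mB_n$ is not convex, and for $q>p$ even the inner problem in \eqref{eq:minmax} can have several solutions. We determine exactly the compact sets $E$ on which each question has a positive answer for all measures. On these sets, every solution of the Euler--Lagrange equations of \eqref{eq:minmax} turns out to be a global solution.

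\subsection{Literature Review}

Fisher and Micchelli \cite{FM80} proved that $d^n=d_n=\delta_n=e_n$ for $p=\infty$, by applying Borsuk's theorem to a family of Blaschke products; see also \cite{FM84,Pinkus}. Fisher and Stessin \cite{FS91} extended the formula to $q\le p$. In the range $p<q$, they obtained it for the Gelfand width when the hyperbolic radius of $E$ is sufficiently small; see also \cite{FS94} for Hilbert spaces of analytic functions. To our knowledge, the sets on which the formula survives for $p<q$ had not been identified.

The minimisers in \eqref{eq:minmax} also govern optimal quadrature in Hardy spaces \cite{AB} and best meromorphic approximation of Markov functions \cite{BPS}. Their uniqueness has mostly been studied on real intervals. For $p=\infty$, Osipenko \cite{Os89,Os00} proved uniqueness on sufficiently short intervals and showed that it can fail in general. For the closely related problem of $L^2$ rational approximation of Markov functions, Baratchart and Wielonsky \cite{BW} used an index theorem to prove uniqueness in every degree when the support lies in an interval $[a,b]$ with $b-a\le\sqrt2\,(1-\max\{a^2,b^2\})$. We refer to \cite{BY} for that method and for results in large degree. All of these are sufficient conditions. The condition below is necessary and sufficient, and it applies to arbitrary compact subsets of the disc.

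Several of our tools are borrowed. The Euler--Lagrange equation \eqref{eq:outer} goes back to \cite{FS91}, and the use of Borsuk's theorem to \cite{FM80}. Bounding widths by critical values of a quotient of norms is in the spirit of Buslaev and Tikhomirov \cite{BT}, and our test functions are modelled on the singular vectors of Hankel operators, see \cite{BS}. From information theory we take the link between hypercontractivity and entropy contraction \cite{AG}, the passage from $\chi^2$-contraction to entropy contraction \cite{CRS}, and the reduction to measures on two points \cite{OP}. Divergences between two Poisson kernels are computed in \cite{NO}. We prove all the versions we need.

\subsection{Main Results}

The geometry of $E$ enters only through
\begin{equation}\label{eq:kappa}
\Delta:=\max_{z,w\in E}\left|\frac{z-w}{1-\bar wz}\right|\,,\qquad
\kappa:=1-\sqrt{1-\Delta^2}\in(0,1)\,.
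\end{equation}
Let $P_z(\zeta)=(1-|z|^2)/|\zeta-z|^2$ be the Poisson kernel. The \emph{balayage} of a probability measure $m$ on $E$ is
\[
\wm(\zeta):=\int P_z(\zeta)\,dm(z)\,,\qquad\zeta\in\T\,.
\]
It is a positive continuous function, which we identify with the probability measure $\wm\,d\sigma$. By Poisson's formula, $\int F\,dm=\int F\,d\wm$ for all $F\in H^1$.

\begin{definition}\label{def:stat}
Let $f=B\phi$, where $B$ is a Blaschke product of degree exactly $n$ and $\phi$ is outer. Suppose that $\lambda:=\|f\|_{L^q(\mu)}>0$, and set $dm:=\lambda^{-q}|f|^q\,d\mu$. We call $f$ a \emph{stationary function of degree $n$} if
\begin{align}
|\phi|&=\wm^{1/p}\qquad\text{on }\T\,,\label{eq:outer}\\
\int F\,dm&=\int F\,d\wm\qquad\text{for all }F\in B^{-1}H^1\,.\label{eq:inner}
\end{align}
\end{definition}

For $p<\infty$, these are exactly the normalised critical points of $\|f\|_{L^q(\mu)}/\|f\|_p$ with positive critical value, see Proposition~\ref{prop:stat}. Our analysis of them rests on the following inequality.

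\begin{theorem}[Sharp Functional Inequality]\label{thm:ineq}
Let $0<r\le\infty$ and $0<s<\infty$. The inequality
\begin{equation}\label{eq:hyper}
\|G\|_{L^s(m)}\le\|G\|_{L^r(\wm)}
\end{equation}
holds for all probability measures $m$ on $E$ and all $G\in H^r$ if and only if $\kappa\le r/s$. In that case, equality holds only for constant $G$.
\end{theorem}

For the uniform measure on the circle $|z|=\rho$, inequality \eqref{eq:hyper} is due to Weissler \cite{W} and holds when $\rho^2\le r/s$. We need it for all measures, because the measure $m$ of Definition~\ref{def:stat} is not explicit.

\begin{theorem}[Uniqueness]\label{thm:unique}\leavevmode
\begin{enumerate}
\item[(i)] Let $\kappa\le\min\{p/q,p'/q'\}$. Then for every $\mu$ and $n$ there is exactly one stationary function of degree $n$. It is the only extremal function, and its Blaschke factor is the only local minimiser of $e$ on $\mB_n$.
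\item[(ii)] Let $\kappa>\min\{p/q,p'/q'\}$ and $1\le n<\#E$. Then some measure on $n+1$ points of $E$ has two different extremal functions. If $q<p$, it has two different minimal Blaschke products.
\end{enumerate}
\end{theorem}

\begin{theorem}[Widths]\label{thm:widths}
Let $1\le p<q<\infty$.
\begin{enumerate}
\item[(i)] If $\kappa\le p/q$, then $d^n=e_n\le d_n$ for every $\mu$ and $n$. If in addition $p=2$, or if $p>1$ and $2\Delta/(1-\Delta^2)\le(p'q)^{-1/2}$, then $d^n=d_n=\delta_n=e_n$.
\item[(ii)] If $\kappa>p/q$ and $1\le n<\#E$, then $d^n<e_n$ for some measure on $n+1$ points of $E$. If $p=2$ or $n=1$, then also $d_n\le\delta_n<e_n$.
\end{enumerate}
\end{theorem}

For example, if $E$ is the disc $|z|\le\rho$ or the interval $[-\rho,\rho]$, then $\kappa=2\rho^2/(1+\rho^2)$. Thus the Blaschke product of least $L^q(\mu)$ norm is unique for all $\mu$ and $n$ exactly when
\[
\rho^2\le\frac{q-1}{q+1}\,,
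\]
and for $p<q$ sampling is optimal for all $\mu$ and $n$ exactly when
\[
\rho^2\le\frac{p}{2q-p}\,.
\]
For $p=q$, uniqueness holds on every compact set.

For the Kolmogorov and linear widths with $p\ne2$, we do not obtain the exact threshold. For fixed $p>1$, the sufficient condition in Theorem~\ref{thm:widths}(i) and the necessary condition from (ii) both correspond to $\Delta$ of order $q^{-1/2}$ as $q\to\infty$.

\subsection{Strategy of Proof}

Theorems~\ref{thm:unique} and~\ref{thm:widths} are obtained by comparing one stationary function with all competitors.
\begin{itemize}
\item Given a stationary function $f=B\phi$, we divide each competitor by $f$. This replaces $\mu$ and $\sigma$ by the probability measures $m$ and $\wm$.
\item Theorem~\ref{thm:ineq} with exponents $(p,q)$ then says that $\phi$ solves the inner problem.
\item To any other Blaschke product we attach two analytic functions whose product, divided by $B$, is non-negative on $\T$. Identity \eqref{eq:inner} carries its integral from $\T$ to $E$. Theorem~\ref{thm:ineq} with exponents $(p',q')$ then shows that $B$ solves the outer problem.
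\item These test functions form an odd family over a sphere, which gives the lower bounds for the widths.
\item Theorem~\ref{thm:ineq} itself follows from a comparison between the entropy of a measure and that of its balayage. The worst case is a measure on two points at maximal distance, and this measure produces all the counterexamples.
\end{itemize}

\subsection{Outline}

Section~\ref{sec:stat} derives the Euler--Lagrange equations. Section~\ref{sec:ineq} proves Theorem~\ref{thm:ineq} and part (i) of Theorems~\ref{thm:unique} and~\ref{thm:widths}. Part (ii) of both theorems is proved in Section~\ref{sec:sharp}. The entropy estimate is established in Appendix~\ref{app:entropy}, using an integral computed in Appendix~\ref{app:poisson}. Standard facts on inner and outer functions can be found in \cite{Duren}.

\section{Stationary functions}\label{sec:stat}

We give $\mB_n$ the topology of locally uniform convergence in $\D$, for which it is compact. For a polynomial $R$ of degree at most $n$, let $R^*(z):=z^n\,\overline{R(1/\bar z)}$. Up to a unimodular constant, a Blaschke product of degree $n$ has the form $A/A^*$, where $A$ is monic of degree $n$ with all its zeros in $\D$. This section connects Definition~\ref{def:stat} with the variational problems.

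\begin{proposition}\label{prop:stat}\leavevmode
\begin{enumerate}
\item[(i)] Let $p<\infty$, $\|f\|_p=1$ and $\|f\|_{L^q(\mu)}>0$. Then $f$ is a critical point of $\|\cdot\|_{L^q(\mu)}/\|\cdot\|_p$ on $H^p$ if and only if it is stationary of some degree.
\item[(ii)] Let $B$ be a local minimiser of $e$ on $\mB_n$, and suppose that the supremum $e(B)$ has a unique maximiser $\phi$. Then $B\phi$ is stationary of degree $n$.
\end{enumerate}
\end{proposition}

We first collect some properties of the inner problem.

\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}
\item[(a)] The function $e$ is positive and continuous on $\mB_n$, and the supremum $e(B)$ is attained. If $B_k\to B$, every locally uniform limit of maximisers for $B_k$ is a maximiser for $B$.
\item[(b)] Every maximiser $\phi$ for $B$ is outer and satisfies \eqref{eq:outer}, with $m$ the probability measure proportional to $|B\phi|^q\mu$.
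\item[(c)] If $B\in\mB_n$ and $b$ is a non-constant finite Blaschke product, then $e(bB)<e(B)$. Every local minimiser of $e$ has degree exactly $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The unit ball of $H^p$ is compact for locally uniform convergence and uniformly bounded on $E$. Also, $B$ cannot vanish on all of $\operatorname{supp}\mu$. This gives (a).

A non-constant inner function has modulus less than $1$ on $E$, so a maximiser $\phi$ is outer, and clearly $\|\phi\|_p=1$. If $p=\infty$, the maximum principle shows that $\phi$ is a unimodular constant, which is \eqref{eq:outer}. If $p<\infty$, let $h$ be a polynomial and differentiate $\|B\phi e^{\varepsilon h}\|_{L^q(\mu)}/\|\phi e^{\varepsilon h}\|_p$ at $\varepsilon=0$. We obtain
\[
\int\re h\,|\phi|^p\,d\sigma=\int\re h\,dm=\int\re h\,d\wm\,.
\]
Hence $|\phi|^p=\wm$, which proves (b).

For (c), note that $e(bB)\le e(B)\max_E|b|$. The factors
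\begin{equation}\label{eq:ba}
b_a(z):=\frac{z-a}{1-\bar az}
\end{equation}
tend to $1$ as $a\to-1$ along the real axis. So a product of degree less than $n$ is not a local minimiser.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stat}]
(i) Let $m$ be the probability measure proportional to $|f|^q\mu$. Criticality means that
\begin{equation}\label{eq:crit}
\int\frac gf\,dm=\int\frac gf\,|f|^p\,d\sigma\qquad\text{for all }g\in H^p\,.
\end{equation}
Stationary functions satisfy \eqref{eq:crit}, because \eqref{eq:outer} makes $\phi$ and $1/\phi$ bounded.

Conversely, assume \eqref{eq:crit}, and factor $f=I\phi$ with $I$ inner and $\phi$ outer. Taking $g=fh$ with $h$ a polynomial gives $|\phi|^p=\wm$. Hence $\int F\,dm=\int F\,d\wm$ for all $F\in I^{-1}H^p$, and by density for all $F\in I^{-1}H^1$. It remains to see that $I$ is a finite Blaschke product. Otherwise, there are points $a$ with $|a|\to1$ and $|I(a)|\le1/2$. The function
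\[
F_a(z):=\frac{I(z)-I(a)}{I(z)}\,\frac{(1-|a|^2)\,z}{(z-a)(1-\bar az)}
\]
belongs to $I^{-1}H^\infty$ and equals $(1-I(a)\bar I)P_a$ on $\T$. Thus $\re\int F_a\,d\wm\ge\frac12\min\wm>0$. On the other hand, $\int F_a\,dm=O(1-|a|^2)$, since $1/I\in L^1(m)$. This is a contradiction.

(ii) By Lemma~\ref{lem:basic}, we may write $B=A/A^*$, and only \eqref{eq:inner} needs proof. Let $S$ be a polynomial of degree less than $n$. For small real $\varepsilon$, set $B_\varepsilon:=(A+\varepsilon S)/(A+\varepsilon S)^*\in\mB_n$. Choose maximisers $\phi_\varepsilon$ for $B_\varepsilon$, normalised, like $\phi$, to be positive at $0$. By Lemma~\ref{lem:basic}(a) and the uniqueness of $\phi$, we have $\phi_\varepsilon\to\phi$ uniformly on $E$. Moreover,
\[
0\le e(B_\varepsilon)^q-e(B)^q\le\int\left(|B_\varepsilon|^q-|B|^q\right)|\phi_\varepsilon|^q\,d\mu\,.
\]
Since $q>1$, the function $|B_\varepsilon|^q$ is continuously differentiable in $\varepsilon$. Dividing by $\varepsilon$ and letting $\varepsilon\to0^\pm$ yields
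\[
\re\int\psi\,dm=0\,,\qquad\psi:=\frac SA-\frac{S^*}{A^*}\,.
\]
The functional $\Lambda(F):=\int F\,dm-\int F\,d\wm$ vanishes on $H^1$, and $\re\psi=0$ on $\T$. Therefore $\re\Lambda(S/A)=\re\Lambda(\psi)=0$. Replacing $S$ by $iS$ gives $\Lambda(S/A)=0$. Every element of $B^{-1}H^1$ is the sum of some $S/A$ and a function in $H^1$, so \eqref{eq:inner} follows.
\end{proof}

\section{Functional Inequality}\label{sec:ineq}

For probability measures $m_1\ll m$, let $D(m_1|m):=\int\log(dm_1/dm)\,dm_1$ be the relative entropy. Balayage contracts it by the factor \eqref{eq:kappa}.

\begin{lemma}[Entropy contraction]\label{lem:entropy}
Let $m_1\ne m$ be probability measures on $E$ such that $dm_1/dm$ is bounded above and below by positive constants. Then
\[
D(\wm_1|\wm)<\kappa\,D(m_1|m)\,.
\]
\end{lemma}

This lemma is proved in Appendix~\ref{app:entropy}.

\begin{proof}[Proof of Theorem~\ref{thm:ineq}]
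For $r=\infty$, the statement is the maximum principle. Let $r<\infty$, $\kappa\le r/s$ and $G\not\equiv0$. Let $G_o$ be the outer factor of $G$, and let $m_1$ be the probability measure proportional to $|G_o|^sm$. Since $\log|G_o|$ is the Poisson integral of $\log|G|$, Lemma~\ref{lem:entropy} and Jensen's inequality give
\begin{align*}
\log\|G\|_{L^s(m)}\le\log\|G_o\|_{L^s(m)}
&=\int\log|G|\,d\wm_1-\frac1sD(m_1|m)\\
&\le\int\log|G|\,d\wm_1-\frac1rD(\wm_1|\wm)\\
&=\frac1r\int\log\frac{|G|^r\,\wm}{\wm_1}\,d\wm_1
\le\log\|G\|_{L^r(\wm)}\,.
\end{align*}
Suppose that equality holds. The first inequality forces the inner factor of $G$ to be constant. The second forces $m_1=m$. The third then forces $|G|$ to be constant on $\T$. So $G$ is constant.

Now let $\kappa>r/s$. Inequality \eqref{eq:hyper} is invariant under automorphisms of $\D$, so we may assume that $\Delta$ is attained at two points $\pm\rho\in E$ with $\rho>0$. Then $\kappa=2\rho^2/(1+\rho^2)$. Let $m$ give mass $1/2$ to each of them. The function $\re z$ has mean zero under both $m$ and $\wm$, with variances $\rho^2$ and $(1+\rho^2)/2$ respectively. For $G(z)=e^{\varepsilon z}$ with small $\varepsilon>0$, we get
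\begin{equation}\label{eq:fail}
\log\frac{\|G\|_{L^s(m)}}{\|G\|_{L^r(\wm)}}=\frac{1+\rho^2}{4}\,(s\kappa-r)\,\varepsilon^2+O(\varepsilon^3)>0\,.
\end{equation}
Hence \eqref{eq:hyper} fails.
\end{proof}

The first application concerns the inner problem.

\begin{lemma}\label{lem:max}
Let $\kappa\le p/q$ and $B\in\mB_n$. Let $\phi$ be an outer function satisfying \eqref{eq:outer}, with $m$ the probability measure proportional to $|B\phi|^q\mu$. Then $\phi$ is the unique maximiser for $B$. In particular, by Lemma~\ref{lem:basic}, every $B\in\mB_n$ has a unique maximiser.
\end{lemma}

\begin{proof}
We have $\|\phi\|_p=1$. Let $\lambda=\|B\phi\|_{L^q(\mu)}$. For $g\in H^p$, Theorem~\ref{thm:ineq} gives
\[
\|Bg\|_{L^q(\mu)}=\lambda\|g/\phi\|_{L^q(m)}\le\lambda\|g/\phi\|_{L^p(\wm)}=\lambda\|g\|_p\,,
\]
with equality only if $g/\phi$ is constant.
\end{proof}

The second application uses the conjugate exponents. Its hypothesis is automatic when $p\le q$.

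\begin{proposition}\label{prop:compare}
Let $\kappa\le p'/q'$, let $f=B\phi$ be stationary of degree $n$, and let $\lambda=\|f\|_{L^q(\mu)}$.
\begin{enumerate}
\item[(a)] If $\widetilde B\in\mB_n$ is not a constant multiple of $B$, then $e(\widetilde B)>\lambda$.
\item[(b)] If $p<\infty$, then $\min\{d^n,d_n\}\ge\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $B=A/A^*$. The proof has four steps.

\smallskip
\noindent\textbf{Step 1 (Test functions)}:
Let $R\not\equiv0$ be a polynomial of degree at most $n$. Let $O_R$ be its outer factor, normalised by $O_R(0)>0$. This is the polynomial of degree at most $n$ without zeros in $\D$ such that $|O_R|=|R|=|R^*|$ on $\T$. The function $w:=O_R/A^*$ is bounded and zero-free in $\D$, and $w(0)>0$. Taking the powers of $w$ that are positive at $0$, define
\[
U=U_R:=\frac{R}{O_R}\,w^{2/p}\,,\qquad V=V_R:=\frac{R^*}{O_R}\,w^{2/p'}\,.
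\]
The quotients $R/O_R$ and $R^*/O_R$ are finite Blaschke products, so $U,V\in H^\infty$. Almost everywhere on $\T$,
\[
|U|=|w|^{2/p}\,,\qquad|V|=|w|^{2/p'}\,,\qquad\frac{UV}{B}=\frac{RR^*}{AA^*}=|w|^2\,.
\]
By \eqref{eq:inner}, therefore,
\begin{equation}\label{eq:pair}
\int\frac UB\,V\,dm=\int|w|^2\,d\wm=\|U\|_{L^p(\wm)}\|V\|_{L^{p'}(\wm)}>0\,.
\end{equation}
In particular, $m$ is not carried by $n$ points, since otherwise we could choose $R$ vanishing at all of them.

\smallskip
\noindent\textbf{Step 2 (Lower bound)}:
By the definition of $m$ and by \eqref{eq:outer},
\begin{equation}\label{eq:norms}
\lambda\|y/f\|_{L^q(m)}\le\|y\|_{L^q(\mu)}\quad\text{for }y\in L^q(\mu)\,,\qquad\|U\|_{L^p(\wm)}=\|U\phi\|_p\,.
\end{equation}
Apply H\"older's inequality to \eqref{eq:pair}, followed by \eqref{eq:norms} and Theorem~\ref{thm:ineq} with $(r,s)=(p',q')$:
\begin{equation}\label{eq:chain}
\|U\phi\|_p\|V\|_{L^{p'}(\wm)}\le\|U/B\|_{L^q(m)}\|V\|_{L^{q'}(m)}\le\lambda^{-1}\|U\phi\|_{L^q(\mu)}\|V\|_{L^{p'}(\wm)}\,.
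\end{equation}
Thus, for every $R$,
\begin{equation}\label{eq:lower}
\|U_R\phi\|_{L^q(\mu)}\ge\lambda\|U_R\phi\|_p\,.
\end{equation}
If $\widetilde B$ has degree $n$, we may write $\widetilde B=R/R^*$ with $R$ monic. Then $O_R=R^*$, so $U=\widetilde Bw^{2/p}$ and $V=w^{2/p'}$. Hence \eqref{eq:lower} gives $e(\widetilde B)\ge\lambda$. If $\widetilde B$ has smaller degree, Lemma~\ref{lem:basic}(c) now gives $e(\widetilde B)>\lambda$.

\smallskip
\noindent\textbf{Step 3 (Equality cases)}:
Suppose that $\widetilde B=R/R^*$ has degree $n$ and $e(\widetilde B)=\lambda$. Then both inequalities in \eqref{eq:chain} are equalities.

If $p>1$, Theorem~\ref{thm:ineq} shows that $V=(R^*/A^*)^{2/p'}$ is constant, so $R=A$.

If $p=1$, then $V=1$. Equality in H\"older's inequality shows that $U/B=RR^*/(AA^*)$ equals a constant $c>0$ almost everywhere for $m$. By Step~1, the polynomial $Q:=RR^*-cAA^*$ has more than $n$ zeros in $\D$. It satisfies $Q(z)=z^{2n}\,\overline{Q(1/\bar z)}$, and a non-zero polynomial with this symmetry has at most $n$ zeros in $\D$. So $Q\equiv0$, and again $R=A$. This proves (a).

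\smallskip
\noindent\textbf{Step 4 (Widths)}:
The map $R\mapsto O_R$ is continuous. Indeed, if $R_k\to R\not\equiv0$, any limit of the polynomials $O_{R_k}$ has modulus $|R|$ on $\T$. By Hurwitz's theorem it is zero-free in $\D$, and so it is positive at $0$. Hence it equals $O_R$.

It follows that $U_{R_k}\to U_R$ and $V_{R_k}\to V_R$ boundedly and pointwise on $\overline\D$, apart from the finitely many zeros of $O_R$. Therefore $R\mapsto U_R\phi\in H^p$ and $R\mapsto V_R\in L^{q'}(m)$ are continuous on the unit sphere $S^{2n+1}$ of the space of polynomials of degree at most $n$. Both maps are odd. By the Borsuk--Ulam theorem, every odd continuous map $S^{2n+1}\to\C^n$ has a zero.

Given $L_1,\dots,L_n\in(H^p)^*$, we can thus choose $R$ with $L_j(U_R\phi)=0$ for all $j$. Then \eqref{eq:lower} gives $d^n\ge\lambda$.

Given a subspace $Y\subset L^q(\mu)$ of dimension at most $n$, choose instead $R$ with $\int(y/f)V_R\,dm=0$ for all $y\in Y$. We may then replace $U/B$ by $(U\phi-y)/f$ in \eqref{eq:pair} and \eqref{eq:chain}. This yields $\|U\phi-y\|_{L^q(\mu)}\ge\lambda\|U\phi\|_p$ for all $y\in Y$, so $d_n\ge\lambda$.
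\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}(i)]
By Lemma~\ref{lem:max} and Proposition~\ref{prop:stat}(ii), every local minimiser of $e$ is the Blaschke factor of a stationary function of degree $n$. Since $e$ attains its minimum, such a function exists.

Let $B\phi$ be any stationary function of degree $n$. By Lemma~\ref{lem:max}, $e(B)=\lambda$ and $\phi$ is the only maximiser for $B$. By Proposition~\ref{prop:compare}(a), $B$ is the only global minimiser of $e$. This determines both $B$ and $\phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:widths}(i)]
As $p<q$, we have $\kappa<1<p'/q'$. Theorem~\ref{thm:unique}(i) therefore provides a stationary function $f=B\phi$ with $\lambda=e_n$. Proposition~\ref{prop:compare}(b) and the bound $d^n\le e_n$ give $d^n=e_n\le d_n\le\delta_n$. It remains to prove that $\delta_n\le e_n$ in the two additional cases.

If $p=2$, then $\delta_n=d^n$ for every measure: given $L_1,\dots,L_n$, let $K$ be the orthogonal projection onto the orthogonal complement of their common kernel.

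Now let $p>1$ and $\gamma:=2\Delta/(1-\Delta^2)\le(p'q)^{-1/2}$. Write $P[h]$ for the Poisson integral of $h$, and set $Kg:=g-fP[g/f]$. This operator vanishes on $BH^p$, so its rank is at most $n$. Moreover,
\[
\|g-Kg\|_{L^q(\mu)}=\lambda\|P[g/f]\|_{L^q(m)}\,,\qquad\|g\|_p=\|g/f\|_{L^p(\wm)}\,.
\]
So it suffices to show that $\|P[h]\|_{L^q(m)}\le\|h\|_{L^p(\wm)}$, and we may assume $h\ge0$ and $\int h\,d\wm=1$.

Let $\eta:=\int|h-1|\,d\wm$. For $z\in E$, Harnack's inequality places $P_z/\wm$ in the interval $[\frac{1-\Delta}{1+\Delta},\frac{1+\Delta}{1-\Delta}]$, whose length is $2\gamma$. Hence
\[
v(z):=P[h](z)-1=\int(h-1)\,\frac{P_z}{\wm}\,d\wm
\]
satisfies $|v|\le\gamma\eta$ on $E$. Also $\int v\,dm=0$. By convexity of the exponential,
\[
\int P[h]^q\,dm\le\int e^{qv}\,dm\le\cosh(q\gamma\eta)\le e^{q^2\gamma^2\eta^2/2}\,.
\]
Using Pinsker's inequality $\eta^2\le2\int h\log h\,d\wm$, and then Jensen's inequality for the probability measure $h\,d\wm$, we conclude that
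\[
\log\|P[h]\|_{L^q(m)}\le\frac{\eta^2}{2p'}\le\frac1p\int\log(h^{p-1})\,h\,d\wm\le\log\|h\|_{L^p(\wm)}\,.\qedhere
\]
\end{proof}

\section{Sharpness of the Thresholds}\label{sec:sharp}

If $\tau$ is an automorphism of $\D$, then $g\mapsto(g\circ\tau)(\tau')^{1/p}$ is an isometry of $H^p$. It turns the problems for $\mu$ into the same problems for the transported measure, multiplied by a positive continuous weight. We may thus assume that $\Delta$ is attained at $\pm\rho\in E$, with $\rho>0$. For $\theta\in[0,1]$, let $\mu_\theta$ have mass $\theta$ at $\rho$ and mass $1-\theta$ at $-\rho$. In this section, we display the dependence on the measure where needed.

\begin{proof}[Proof of Theorems~\ref{thm:unique}(ii) and~\ref{thm:widths}(ii)]
Since $\kappa<1$, there are two cases: either $p<q$ and $\kappa>p/q$, or $q<p$ and $\kappa>p'/q'$. The first two steps serve both.

\smallskip
\noindent\textbf{Step 1 (A symmetric stationary function)}:
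Let $m:=\mu_{1/2}$, and let $\phi_*$ be the outer function with $|\phi_*|=\wm^{1/p}$ and $\phi_*(0)>0$. It is even, and positive on $(-1,1)$. Hence $f_*(z):=z\phi_*(z)$ satisfies $f_*(\pm\rho)=\pm\lambda$ for some $\lambda>0$, and $\lambda^{-q}|f_*|^q\mu_{1/2}=m$. The function $1/z$ has integral zero against both $m$ and $\wm$. So $f_*$ is stationary of degree $1$ for $\mu_{1/2}$.

\smallskip
\noindent\textbf{Step 2 (Raising the degree)}:
Choose distinct points $x_1,\dots,x_{n-1}\in E\setminus\{\pm\rho\}$, and let $C$ be a Blaschke product with these zeros ($C=1$ if $n=1$). For $T>0$, let $\mu_\theta^T$ be the sum of $|C|^{-q}\mu_\theta$ and an atom of mass $T$ at each $x_j$. Since $\|Cg\|_{L^q(\mu_\theta^T)}=\|g\|_{L^q(\mu_\theta)}$, we have
\begin{equation}\label{eq:lift}
d^n(\mu_\theta^T)\le d^1(\mu_\theta)\,,\qquad e_n(\mu_\theta^T)\le e_1(\mu_\theta)\,.
\end{equation}
Let $T_k\to\infty$ and $\theta_k\to\theta$, and let $B_k$ be a convergent sequence of minimal products for $\mu_{\theta_k}^{T_k}$. Taking $g=1$ in \eqref{eq:minmax} and using \eqref{eq:lift}, we see that $T_k|B_k(x_j)|^q$ is bounded. So the limit has the form $Cb$ with $b\in\mB_1$. Since $e$ depends continuously on the product and on $\theta$,
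\begin{equation}\label{eq:limit}
e(b;\mu_\theta)=\lim_ke\big(B_k;|C|^{-q}\mu_{\theta_k}\big)\le\liminf_ke_n\big(\mu_{\theta_k}^{T_k}\big)\le e_1(\mu_\theta)\,.
\end{equation}
Thus $b$ is minimal for $\mu_\theta$. By compactness of $\mB_n$, it also follows that $e_n(\mu_\theta^T)\to e_1(\mu_\theta)$ as $T\to\infty$.

\smallskip
\noindent\textbf{Step 3 (The case $p<q$)}:
Consider first $\mu_{1/2}$ and $n=1$. For $g\in H^p$, stationarity gives
\[
\frac{|g(\rho)-g(-\rho)|}2=\lambda\left|\int\frac g{f_*}\,dm\right|=\lambda\left|\int\frac g{f_*}\,d\wm\right|\le\lambda\|g\|_p\,.
\]
Approximating $g$ by the constant $(g(\rho)+g(-\rho))/2$, we obtain $d^1\le\delta_1\le\lambda$.

By Proposition~\ref{prop:compare}(a), $e(B)>\lambda$ for every $B\in\mB_1$ that is not a multiple of $z$. We also have $e(z)>\lambda$: test with $g=\phi_*e^{\varepsilon z}$ and use \eqref{eq:fail} with $(r,s)=(p,q)$. Since the minimum of $e$ is attained, $e_1>\lambda\ge\delta_1$.

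By Step~2, $d^n<e_n$ for $\mu_{1/2}^T$ when $T$ is large. As $\delta_n=d^n$ for $p=2$, this proves Theorem~\ref{thm:widths}(ii).

If the extremal function for this measure were unique, it would be stationary by Proposition~\ref{prop:stat}(ii). Proposition~\ref{prop:compare}(b) would then give $d^n\ge e_n$, a contradiction. This proves Theorem~\ref{thm:unique}(ii) for $p<q$.

\smallskip
\noindent\textbf{Step 4 (The case $q<p$, degree one)}:
Here $\kappa<1<p/q$, so Lemma~\ref{lem:max} applies. We first show that $B=z$ is not minimal for $\mu_{1/2}$. By \eqref{eq:fail}, some $G=e^{\varepsilon z}$ satisfies $\|G\|_{L^{q'}(m)}>\|G\|_{L^{p'}(\wm)}$.

For $a\in[-\rho,\rho]$, let $\phi_a$ be the maximiser for the factor $b_a$ of \eqref{eq:ba}, with $\phi_a(0)>0$. By uniqueness, $\phi_a$ depends continuously on $a$ and is real on $(-1,1)$. Being zero-free, it is positive there. So $h_a:=b_a\phi_a/f_*$ is non-negative at $\pm\rho$. It vanishes at $\rho$ exactly when $a=\rho$, and at $-\rho$ exactly when $a=-\rho$. Hence, for some $a$, the function $h_a$ is proportional to $G^{q'-1}$ on $\{\pm\rho\}$. Since $\|h_a\|_{L^p(\wm)}=1$, identity \eqref{eq:inner} gives
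\[
\|h_a\|_{L^q(m)}\|G\|_{L^{q'}(m)}=\int h_aG\,dm=\int h_aG\,d\wm\le\|G\|_{L^{p'}(\wm)}\,.
\]
Thus $e(b_a)=\lambda\|h_a\|_{L^q(m)}<\lambda=e(z)$, as required.

Next, we claim that for every $\theta\in[0,1]$, a minimal product in $\mB_1$ for $\mu_\theta$ has degree one, and its zero $a$ satisfies
\begin{equation}\label{eq:gap}
\re a\ne0\,.
\end{equation}
For $\theta\in\{0,1\}$, the zero is the atom of $\mu_\theta$. Let $0<\theta<1$, so that the degree is one by Lemma~\ref{lem:basic}(c). The zero is real, since otherwise its hyperbolic projection onto $(-1,1)$ would be strictly closer to both $\pm\rho$.

Suppose that $a=0$. By Proposition~\ref{prop:stat}(ii), there is a stationary function $z\phi$ for $\mu_\theta$. Let $\nu$ be its probability measure. Then \eqref{eq:inner} with $F=1/z$ reads $\int z^{-1}\,d\nu=\int z\,d\nu$, which forces $\nu=\mu_{1/2}$. So $\phi$ is even by \eqref{eq:outer}, and hence $\theta=1/2$. We have just excluded this case, so \eqref{eq:gap} holds.

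\smallskip
\noindent\textbf{Step 5 (The case $q<p$, any degree)}:
Suppose that the minimal product for $\mu_\theta^T$ is unique for all $T>0$ and $0<\theta<1$. It is also unique for $\theta=0$ and $\theta=1$, where it equals $Cb_{-\rho}$ and $Cb_\rho$ respectively. It always has degree $n$. By compactness and Hurwitz's theorem, the sum $\Sigma_T(\theta)$ of its zeros is continuous on $[0,1]$.

The real part of $\Sigma_T(\theta)-\sum_jx_j$ passes from $-\rho$ to $\rho$, so it vanishes at some $\theta_T$. Let $T\to\infty$ along a sequence for which $\theta_T$ and the minimal products converge. By Step~2, the limit is $Cb$, where $b$ is minimal for some $\mu_\theta$. By Step~4, $b$ has degree one, so all $n$ zeros converge in $\D$. The zero of $b$ then has real part $0$, which contradicts \eqref{eq:gap}.
\end{proof}

\appendix

\section{An Integral of Poisson Kernels}\label{app:poisson}

Let $z,w\in\D$, $\ell:=|z-w|/|1-\bar wz|$, and $\alpha,\beta>0$. We show that
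\begin{equation}\label{eq:two}
\int\frac{(P_z-P_w)^2}{\alpha P_z+\beta P_w}\,d\sigma
=\left(\frac1\alpha+\frac1\beta\right)\left(1-\sqrt{\frac{1-\ell^2}{1-u^2\ell^2}}\right),\qquad u:=\frac{\alpha-\beta}{\alpha+\beta}\,.
\end{equation}
By homogeneity, assume that $\alpha+\beta=1$. The integrand is homogeneous of degree one in the densities of the two harmonic measures, so the integral is invariant under automorphisms of $\D$. We may therefore take $z=-w\ge0$, in which case
\[
P_z(e^{ix})=\frac{\sqrt{1-\ell^2}}{1-\ell\cos x}\,,\qquad P_w(e^{ix})=\frac{\sqrt{1-\ell^2}}{1+\ell\cos x}\,.
\]
Then
\[
\alpha\beta\,\frac{(P_z-P_w)^2}{\alpha P_z+\beta P_w}
=\beta P_z+\alpha P_w-\frac{P_zP_w}{\alpha P_z+\beta P_w}
=\beta P_z+\alpha P_w-\frac{\sqrt{1-\ell^2}}{1+u\ell\cos x}\,.
\]
The mean of $(1+u\ell\cos x)^{-1}$ over a period is $(1-u^2\ell^2)^{-1/2}$, which gives \eqref{eq:two}. In particular, for $z,w\in E$,
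\begin{equation}\label{eq:twobound}
\int\frac{(P_z-P_w)^2}{\alpha P_z+\beta P_w}\,d\sigma\le\kappa\left(\frac1\alpha+\frac1\beta\right),
\end{equation}
and the inequality is strict if $\alpha\ne\beta$.

\section{Proof of Lemma~\ref{lem:entropy}}\label{app:entropy}

We compare the second derivatives of the two entropies along the segment from $m$ to $m_1$.

\begin{proof}[Proof of Lemma~\ref{lem:entropy}]
Write $m_1=(1+g)m$, and set $m_t:=(1+tg)m$ for $0\le t\le1$. The function $g$ has mean zero, and $c:=\int g_+\,dm=\int g_-\,dm$ is positive. The identity
\[
(1+x)\log(1+x)-x=\int_0^1(1-t)\,\frac{x^2}{1+tx}\,dt\,,\qquad x>-1\,,
\]
gives
\begin{align}
D(m_1|m)&=\int_0^1(1-t)\int\frac{g^2}{1+tg}\,dm\,dt\,,\label{eq:D1}\\
D(\wm_1|\wm)&=\int_0^1(1-t)\int\frac{(\wm_1-\wm)^2}{\wm_t}\,d\sigma\,dt\,.\label{eq:D2}
\end{align}
We split the measures into pieces carried by two points. On $\{g>0\}\times\{g<0\}$, define
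\[
d\Gamma(z,w):=\frac{g(z)\,|g(w)|}{c}\,dm(z)\,dm(w)\,,\qquad
\alpha_t:=\frac1{g(z)}+t\,,\qquad\beta_t:=\frac1{|g(w)|}-t\,.
\]
Both weights are positive, because $g>-1$. The marginals of $\Gamma$ are $g_+m$ and $g_-m$. Consequently,
\[
\wm_1-\wm=\iint(P_z-P_w)\,d\Gamma\,,\qquad\wm_t\ge\iint(\alpha_tP_z+\beta_tP_w)\,d\Gamma\,.
\]
By the Cauchy--Schwarz inequality and \eqref{eq:twobound},
\begin{align*}
\int\frac{(\wm_1-\wm)^2}{\wm_t}\,d\sigma
&\le\iint\left(\int\frac{(P_z-P_w)^2}{\alpha_tP_z+\beta_tP_w}\,d\sigma\right)d\Gamma\\
&\le\kappa\iint\left(\frac1{\alpha_t}+\frac1{\beta_t}\right)d\Gamma
=\kappa\int\frac{g^2}{1+tg}\,dm\,.
\end{align*}
For each pair $(z,w)$, the equality $\alpha_t=\beta_t$ holds for at most one $t$. Hence the second inequality becomes strict after integration against $(1-t)\,dt$. In view of \eqref{eq:D1} and \eqref{eq:D2}, this proves the lemma.
\end{proof}

\end{document}
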